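\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theorembodyfont{\upshape}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Algebraic decay in hierarchical Lorentz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Markov tree law of algebraic decay from deterministic
Hamiltonian dynamics. The system is a billiard formed by an infinite
self-similar tree of chaotic cells, joined by gates whose widths shrink faster
than the areas of the cells. For a fixed table that satisfies two geometric
conditions and has a narrow enough exit, we prove that the survival
probability is asymptotically equal to that of the Meiss-Ott tree. The
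exponent, the amplitude and the log-periodic modulation all agree. For a chain
of cells the asymptotic law is given in closed form. The same formula holds
for the persistent hierarchical graph of Barra and Gilbert, with no
perturbative expansion.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Transport in a mixed phase space is slowed by partial barriers \cite{MMP},
which divide the chaotic region into a hierarchy of ever smaller and more
isolated parts. When such a system is opened, the fraction $P(t)$ of a uniform
ensemble that is still inside at time $t$ is expected to fall off as a power
$t^{-\delta}$.

The standard explanation replaces the dynamics by a Markov process whose rates
are ratios of fluxes to volumes. Hanson, Cary and Meiss \cite{HCM} solved the
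self-similar chain exactly, and found a power law multiplied by a periodic
function of $\ln t$. Meiss and Ott \cite{MO} passed from a chain to a tree.
If volumes scale by $\mu_i$ and fluxes by $\eps_i$ along the $i$th branch,
their exponent is the root of
\begin{equation}
\sum_i \mu_i\,(\mu_i/\eps_i)^{\delta}=1 .
\label{disp}
\end{equation}
Later work made the scaling factors random \cite{CK,AFM}. In all these models
the loss of memory between barriers is a hypothesis; see \cite{Meiss} for a
review.

Barra and Gilbert \cite{BG} took a step towards a dynamical derivation. In
their persistent hierarchical graph the particle moves freely along bonds, and
only the scattering at the vertices is random. They computed the slow
Pollicott-Ruelle resonances and their amplitudes to leading order in $\eps$,
and deduced $\delta=1/(\ln\eps/\ln\mu-1)$. This is Eq.~(\ref{disp}) with one
branch.

The results available for deterministic systems concern other situations.
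Power laws in the stadium \cite{DG} and in billiards with flat points
\cite{CZ} come from marginally unstable orbits. A dispersing billiard with a
small hole empties exponentially \cite{DWY}, and its visits to small sets are
asymptotically Poissonian \cite{PS}; see also \cite{NS,Can}. Finitely many
weakly coupled expanding maps converge to a Markov chain when the coupling
vanishes \cite{DW}. Closest to our geometry is the self-similar Lorentz
channel \cite{BGR}, for which Chernov and Dolgopyat \cite{CD} proved a
log-periodic limit law for the drift towards the large cells. Its gates are
proportional to its cells, so that the barriers do not tighten along the
hierarchy.

Our aim is to remove both the randomness and the perturbative expansion from
the result of \cite{BG}. We consider a billiard made of a tree of chaotic
cells, and prove that its survival probability, divided by that of the Markov
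tree, tends to one as $t\to\infty$. To our knowledge this is the first proof
of Eq.~(\ref{disp}) for a Hamiltonian flow in which the Markov property is not
built in.

A limit theorem for finitely many cells with vanishing gates would not give
this. Our table is fixed, and $P(t)$ is the probability of an increasingly
rare event, so an error of any fixed size in the first few cells could
dominate it. Moreover a beam that has just crossed a gate is very thin, and
may be aimed at further gates. We control these effects by following wave
fronts until they have grown back to a fixed angular size, with estimates that
are uniform over the whole hierarchy.

The paper is organized as follows. Section \ref{sec.model} defines the models
and states the result. In Sec.~\ref{sec.surv} we obtain the decay law from
three conditions on a single step of the motion, which settles the case of the
persistent graph. Section \ref{sec.fronts} describes wave fronts in the
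billiard, and Sec.~\ref{sec.regen} verifies the three conditions for it.
Section \ref{sec.conc} contains our conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hierarchical systems and our model}
\label{sec.model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Markov Trees and Persistent Graphs}

Fix $d\in\{1,2,3\}$ and numbers $0<\eps_i<\mu_i$, $1\le i\le d$, with
$\bar\mu=\sum_i\mu_i<1$. Put
\[
q_i=\eps_i/\mu_i,\qquad \eps_0=1,\qquad
\bar\eps=\sum_{i=0}^d\eps_i,\qquad K=1/\min_i\eps_i .
\]
Equation (\ref{disp}) has a unique root, and it is positive. We drop the index
$i$ when $d=1$.

Cells are labeled by finite words $v$ in the letters $1,\dots,d$. The root is
the empty word, and $|v|$ is the length of $v$. The daughters of $v$ are
$v1,\dots,vd$, and we write $v0$ for its mother. The mother of the root is the
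outside. Let $\mu_v$, $\eps_v$, $q_v$ be the products of the corresponding
factors along $v$. Given a time $\theta$, set
\[
\theta_v=\theta/q_v .
\]

The {\em Markov tree} jumps from $v$ to $vi$ at rate $\eps_i/\theta_v$, for
$0\le i\le d$. It starts in $v$ with probability $(1-\bar\mu)\mu_v$.

The {\em persistent hierarchical graph} \cite{BG} is a chain of bonds of
lengths $l_n=l_0\mu^n$, $n\ge1$. A particle starts from the uniform
distribution and moves at unit speed. The vertex at the left end of bond $n$
transmits it with probability $p_n=p_0\eps^n\in(0,1]$, and otherwise reflects
it. Transmission at vertex $1$ is escape. Here $d=1$, bond $1$ is the root, and
$\theta=2l_1/p_1$.

\subsection{Hierarchical Lorentz Gas}

Take a locally finite configuration of disjoint closed discs in the plane,
invariant under the reflections in the sides of the unit square. Let
$R_{\max}$ be the largest radius. We assume:
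\begin{itemize}
\item[(H1)] Every segment of length $1/2$ meets the interior of a disc.
\item[(H2)] The midpoints of the sides of the square are at distance greater
than $KR_{\max}$ from all discs.
\end{itemize}
Such configurations exist for every $K$. Place discs of radius $0.4/n$ at the
points of $\ZZ^2/n$, and discs of radius $0.2/n$ at the centers of the squares
of this lattice. Free segments then have length $O(1/n)$. Now delete the discs
that come within $K/n$ of a midpoint or of one of its images. Free segments
have length $O(K/n)$, and both conditions hold for large $n$.

The unit cell $Q$ is the square minus the discs. Its area is $|Q|$, and its
sides are numbered $0,1,2,3$, with $1$ opposite to $0$. Cell $v$ is a copy of
$Q$ scaled by $\sqrt{\mu_v}$. Side $0$ of cell $vi$ is placed against the
middle of side $i$ of cell $v$, and a gate of width $w\eps_{vi}$ is opened,
centered at the common midpoint. A gate of width $w$ in the middle of side $0$
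of the root leads outside. The table is a plane domain if $d=1$ or if the
$\mu_i$ are small. If branches overlap, we regard it as a flat surface.

A point particle moves on this table at unit speed, with specular reflections.
Its initial position and direction are uniformly distributed. Cell $v$ has
phase space volume $2\pi|Q|\mu_v$, and the flux through its gate $0$ is
$2w\eps_v$. Their ratio is $\theta_v$ if we set $\theta=\pi|Q|/w$.

Our main result is the following.

\begin{proposition}
\label{prop.main}
Assume (H1) and (H2). There is $w_0>0$ such that, for every fixed
$0<w\le w_0$, the survival probability of the hierarchical Lorentz gas obeys
\begin{equation}
P(t)=(\theta/t)^{\delta}\,\big[\Phi(\ln (t/\theta))+o(1)\big],
\qquad t\to\infty .
\label{main}
\end{equation}
The function $\Phi$ is positive and continuous, and depends only on the
$\mu_i$ and $\eps_i$. It has period $L$ if the numbers $\ln q_i$ generate the
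group $L\ZZ$, and is constant if they generate a dense group.
For $d=1$, Eq.~(\ref{main}) reads
\begin{equation}
P(t)=[1+o(1)]\,(1-\mu)\,\kappa^2\sum_{j\ge0}\mu^j e^{-q^jt/\theta},
\qquad
\kappa=\prod_{k\ge0}\frac{1-\eps q^k}{1-q^{k+1}} .
\label{chain}
\end{equation}
The same formulas, with the same $\Phi$, hold for the Markov tree. They also
hold for the persistent hierarchical graph, for all $0<\eps<\mu<1$.
\end{proposition}

The leading-order resonances and amplitudes of \cite{BG} give
Eq.~(\ref{chain}) with $\kappa=1$. The decay rates found there thus need no
correction in the long-time law, while the amplitudes acquire the factor
$\kappa^2$. This factor tends to $1$ as $\eps\to0$ and diverges as
$\eps\to\mu$.

Below, $C$ and $c$ denote positive constants that may change from line to
line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The survival probability}
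\label{sec.surv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Regeneration}

Consider a sequence of {\em states} $\xi_0,\xi_1,\dots$ and of step durations
$\Delta_1,\Delta_2,\dots\ge0$. We suppose that the law of $(\xi_j,\Delta_j)$
given the past is a fixed function of $\xi_{j-1}$. Each state $\xi_j$ belongs
to a cell $v_j$ or to the outside, and may carry any amount of further
information. Successive cells need not be neighbors. The outside is absorbing,
and there both the durations and $\theta_{v_j}$ are set to zero. The escape
time is $\tau=\sum_j\Delta_j$.

We impose three conditions, uniformly over the initial states $\xi_0$. We write
$v=v_0$.
\begin{itemize}
\item[(R1)] For $s\ge0$ and $0\le i\le d$,
$\PP(v_1=vi,\ \Delta_1>s\theta_v)\to(\eps_i/\bar\eps)\,e^{-\bar\eps s}$ as
$|v|\to\infty$.
\item[(R2)] $\EE\big[\Delta_1^{1+\delta}+\theta_{v_1}^{1+\delta}\big]\le
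C\theta_v^{1+\delta}$.
\item[(R3)] For each cell $u$, the expected number of $j$ with $v_j=u$ is
bounded.
\end{itemize}

For $|v|\ge k\ge1$, let $U_{v,k}(s)$ be the probability that the first $k$
holding times of the Markov tree started at $v$ add up to more than
$s\theta_v$. It depends on $v$ only through the last $k$ letters. It is
Lipschitz in $s$ with constant $\bar\eps$, because the first holding time is
exponential and independent of the others. Fix $z$ with
$\max(1,\delta)<z<1+\delta$.

\begin{proposition}
\label{prop.regen}
Assume (R1)--(R3). Escape occurs almost surely after finitely many steps. For
any choice of an initial state in each cell $v$, the functions
$S_v(t)=\PP(\tau>t)$ satisfy
\begin{gather}
0\le S_v(s\theta_v)\le C\min(1,s^{-z}),
\label{S1}\\
\lim_{k\to\infty}\ \limsup_{|v|\to\infty}\ \sup_{s\ge0}
\big|S_v(s\theta_v)-U_{v,k}(s)\big|=0 .
\label{S2}
\end{gather}
\end{proposition}

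The proof uses a Lyapunov function. Let $f(v)$ be the sum of $\theta_u^z$ over
$v$ and its ancestors, and let $f=0$ outside. Then
$\theta_v^z\le f(v)\le C\theta_v^z$. By (R2) the variables
$f(v_1)/\theta_v^z$ are uniformly integrable, so (R1) gives
\begin{equation}
\frac{\EE f(v_1)-f(v)}{\theta_v^z}\longrightarrow
\frac1{\bar\eps}\Big(\sum_{i=1}^d\mu_iq_i^{1-z}-1\Big)<0 .
\label{drift}
\end{equation}
The sign follows from Eq.~(\ref{disp}) and $z-1<\delta$. Hence
$\EE f(v_1)\le(1-c)f(v)$ except in finitely many cells, where $\EE f(v_1)$ is
bounded. Summing over the steps and using (R3), we get
\[
F(\xi_0):=\sum_{j\ge0}\EE f(v_j)\le Cf(v).
\]
It follows that $\EE F(\xi_1)=F(\xi_0)-f(v)\le(1-1/C)F(\xi_0)$, and so
$\EE f(v_j)\le Ce^{-cj}\theta_v^z$. In particular the number of steps is
finite. Since $\EE\Delta_{j+1}^z\le C\,\EE f(v_j)$ by (R2), Minkowski's
inequality yields
\begin{equation}
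\Big\|\sum_{j>k}\Delta_j\Big\|_{z}\le Ce^{-ck}\,\theta_v ,\qquad k\ge0 .
\label{rest}
\end{equation}
The case $k=0$ gives Eq.~(\ref{S1}).

For fixed $k$, we apply (R1) $k$ times. The probability that
$\Delta_1+\dots+\Delta_k>s\theta_v$ then differs from $U_{v,k}(s)$ by $o(1)$,
uniformly in $s$ because the limit laws are continuous. By Eq.~(\ref{rest}),
the upper limit in Eq.~(\ref{S2}) is at most
$\bar\eps\lambda+(Ce^{-ck}/\lambda)^z$ for every $\lambda>0$. We let
$k\to\infty$ and then $\lambda\to0$. \done

The Markov tree satisfies (R1) and (R2) by definition. It satisfies (R3)
because it has a positive probability of going straight from any cell to the
outside.

For the persistent graph, a state is a position and a direction, and a step
ends at the next transmission. A round trip on bond $n$ takes the time $2l_n$
and offers one trial of probability $p_n$ to the left and one of probability
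$\eps p_n$ to the right. The number of round trips is geometric and
$p_n\to0$, which gives (R1) and (R2) with the time scale $2l_n/p_n$. From any
state on bond $n$, the next $n$ transmissions are all to the left with
probability at least $(1-p_{n+1})p_n\cdots p_1>0$. This gives (R3). As the
estimates are uniform in the state, they hold for a uniform start on each
bond.

\subsection{Algebraic Decay}

We next add up the contributions of the cells.

\begin{proposition}
\label{prop.sum}
There is a function $\Phi$, with the positivity, continuity and periodicity
stated in Prop.~\ref{prop.main}, such that Eq.~(\ref{main}) holds for
$(1-\bar\mu)\sum_v\mu_vS_v(t)$ whenever the $S_v$ satisfy Eqs.~(\ref{S1}) and
(\ref{S2}). It depends only on the $\mu_i$ and $\eps_i$.
\end{proposition}

To see this, put $y=\ln(t/\theta)$, $y_v=-\ln q_v$ and
$m_v=\mu_vq_v^{-\delta}$. Then
\begin{equation}
e^{\delta y}\sum_v\mu_vS_v(t)=\sum_v m_v\,e^{\delta(y-y_v)}\,
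S_v(\theta_ve^{y-y_v}) .
\label{renew}
\end{equation}
By Eq.~(\ref{disp}), the masses $m_v$ placed at the points $y_v$ form the
renewal measure of a walk with steps $-\ln q_i$ and probabilities
$\mu_iq_i^{-\delta}$. This measure is uniformly bounded on unit intervals.

Insert in the sum a factor $\psi(y-y_v)$, where $0\le\psi\le1$ is continuous,
has compact support and equals $1$ on $[-y_0,y_0]$. By Eq.~(\ref{S1}) the error
is at most $C(e^{-\delta y_0}+e^{-(z-\delta)y_0})$. In the remaining terms
$|v|\to\infty$ with $y$. By Eq.~(\ref{S2}) we may replace $S_v(\theta_v\,\cdot)$
there by $U_{v,k}$, with an error whose upper limit is as small as we wish for
large $k$.

Write $v=v'v''$ with $|v''|=k$. For each of the finitely many $v''$, the sum
over $v'$ is the convolution of the renewal measure with a continuous function
of compact support. By the renewal theorem \cite[Ch.~XI]{Feller}, it differs by
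$o(1)$ from a constant if the steps generate a dense group, and from a
continuous $L$-periodic function if they generate $L\ZZ$.

Thus, for every $\lambda>0$, expression (\ref{renew}) is eventually within
$\lambda$ of a constant or periodic function, which we build from $\psi$ and
the $U_{v,k}$ alone. By periodicity these functions converge uniformly as
$\lambda\to0$. Two families $S_v$ can be treated with the same $\psi$ and $k$,
so they have the same limit. This limit is $\Phi/(1-\bar\mu)$.

Finally, the Markov tree has $S_v(s\theta_v)\ge e^{-\bar\eps s}$, and the
renewal measure gives mass at least $1$ to every closed interval of length
$\max_i|\ln q_i|$ in the positive half-line. Hence $\Phi>0$. \done

\subsection{Rates and Amplitudes of the Chain}

Let $d=1$. The Markov chain was solved in \cite{HCM}; we give a short
derivation of the form needed here. Consider the process on $\ZZ$ that starts
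at $0$ and jumps from $n$ to $n-1$ at rate $q^n$, and to $n+1$ at rate
$\eps q^n$. Let $\zeta_k$ be the time of its $k$th jump and $n_k$ the site
reached. Since $n_k\to-\infty$ linearly, $\zeta=\lim\zeta_k$ is finite. The
functions $U_{v,k}$ tend uniformly to $U(s)=\PP(\zeta>s)$, and the preceding
proof gives
\begin{equation}
P(t)=[1+o(1)]\,(1-\mu)\sum_{n\in\ZZ}\mu^n\,U(q^nt/\theta).
\label{sumU}
\end{equation}

To compute $U$, define the Laurent series
\[
G(\lambda)=\kappa\prod_{k\ge0}\frac{1-q^{k+1}/\lambda}{1-\eps q^k\lambda}
=\sum_{j\in\ZZ}c_j\lambda^j,\qquad 0<|\lambda|<1/\eps .
\]
We have $G(1)=1$ and $G(1/\mu)=\kappa^2$. Also
$G(q\lambda)=(1-1/\lambda)(1-\eps\lambda)G(\lambda)$, which means
$q^jc_j=(1+\eps)c_j-c_{j+1}-\eps c_{j-1}$. Therefore the bounded function
$V(s)=\sum_jc_je^{-q^js}$ satisfies
\[
V'(s)=V(s/q)+\eps V(qs)-(1+\eps)V(s),\qquad V(0)=1,\qquad V(\infty)=0 .
\]
Integrating this equation and iterating $k$ times gives
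\[
V(s)=\PP(\zeta_k>s)+\EE\big[V\big(q^{n_k}(s-\zeta_k)\big);\ \zeta_k\le s\big].
\]
The variable $\zeta$ has no atoms, and on $\{\zeta<s\}$ the argument of $V$
tends to infinity. The last term thus vanishes as $k\to\infty$, and $U=V$.

Since $1/\mu<1/\eps$, the double series obtained from Eq.~(\ref{sumU})
converges absolutely, and
\[
\sum_{n\in\ZZ}\mu^nU(q^ns)=G(1/\mu)\sum_{j\in\ZZ}\mu^je^{-q^js}.
\]
The terms with $j<0$ are exponentially small at large $s$. This proves
Eq.~(\ref{chain}) whenever Prop.~\ref{prop.sum} applies. Proposition
\ref{prop.main} is now established for the Markov tree and for the persistent
graph.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wave fronts}
\label{sec.fronts}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the billiard, the states will be distributions on dispersing wave fronts.
We use the standard pairs of Chernov and Dolgopyat \cite{BBM,CM}. From now on
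$w$ is small, and constants depend neither on $w$ nor on the cell.

\subsection{Standard Pairs}

In cell $v$ we take the side as the unit of length. Its gate $i$ then has
width $\eps_ih_v$, where
\begin{equation}
h_v=w\eps_v/\sqrt{\mu_v}\le w,\qquad
\theta_v=\pi|Q|\sqrt{\mu_v}/h_v .
\label{hv}
\end{equation}
We unfold the reflections at the flat walls. A {\em flight} is the motion
between two consecutive collisions with discs. When a ray crosses a gate, we
continue it in the unfolding of the new cell. The images of the midpoints are
at least $1/\sqrt2$ apart, so by (H1) a flight meets at most one gate. Flight
lengths and radii are bounded above and below, in the units of either cell.

A collision is described by the disc, the polar angle $\alpha$ of its outward
normal, and the angle $\varphi$ from this normal to the outgoing velocity. The
direction of that velocity is $\omega=\alpha+\varphi$. With its gates closed,
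the cell unfolds to a dispersing billiard of finite horizon on
$\mathbb R^2/2\ZZ^2$. We call $T$ its collision map. The invariant probability
is $d\nu\propto R\cos\varphi\,d\alpha\,d\varphi$, where $R$ is the radius of
the disc. The mean flight length is $\bar\ell=\pi|Q|/\Pi$, where $\Pi$ is the
total length of the circular arcs bounding $Q$.

The lines $|\varphi|=\pi/2-k^{-2}$, $k\ge k_0$, divide the collision space into
a central strip and side strips. A {\em standard pair} consists of a $C^2$
curve $W$ in one strip, parametrized by $\omega$, and a probability density
$\rho(\omega)$ on it, such that
\begin{equation}
a:=\frac{d\alpha}{d\omega}\in[a_0,\tfrac12],\qquad
\Big|\frac{d\ln a}{d\omega}\Big|\le A,\qquad
\Big|\ln\frac{\rho(\omega)}{\rho(\omega')}\Big|\le A'|\omega-\omega'|^{1/3}.
\label{std}
\end{equation}
Its size $|W|\le2\pi$ is the length of its interval of $\omega$. This size is
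comparable to the usual length of the curve, and is unaffected by the change
of scale at a gate.

We check that Eq.~(\ref{std}) is preserved, also across gates. After a
distance $s$, neighboring rays are separated by $(s+Ra\cos\varphi)\,d\omega$.
Let the flight have length $\ell$, and mark its end by the index $1$. With
$b=(\ell+Ra\cos\varphi)/R_1$, the law of reflection gives
$d\alpha_1=-b\,d\omega/\cos\varphi_1$ and $d\omega_1=2d\alpha_1-d\omega$. Hence
\begin{equation}
J:=\Big|\frac{d\omega_1}{d\omega}\Big|=1+\frac{2b}{\cos\varphi_1}
\ge1+\frac{2\ell}{R_1}\ge\Lambda>1,\qquad
a_1=\frac{b}{2b+\cos\varphi_1},
\label{J}
\end{equation}
for some constant $\Lambda$. So $a_1\in[a_0,\frac12]$ if $a_0$ is small.

The quantities $\ell,\varphi,\varphi_1$ have bounded derivatives with respect
to $\omega_1$, and $0\le\partial\ln a_1/\partial\ln a\le1$. Thus
$|d\ln a_1/d\omega_1|\le A/\Lambda+C$, which is at most $A$ for large $A$. The
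new density is proportional to $\rho/J$, where
$\ln J=\ln(2b+\cos\varphi_1)-\ln\cos\varphi_1$. The first term is uniformly
Lipschitz in $\omega_1$. The second is uniformly $\frac13$-H\"older on each
strip, since the $k$th strip has width of order $k^{-3}$ and $\cos\varphi_1$
is of order $k^{-2}$ there. The new H\"older constant is therefore at most
$A'\Lambda^{-1/3}+C$, which is below $A'$ by any desired margin if $A'$ is
large.

We obtain a Markov chain of standard pairs $W_0,W_1,\dots$ as follows. Fix a
small $\eta>0$ and call $W$ {\em long} if $|W|\ge\eta$. A long curve is first
divided into pieces with sizes in $[\eta/2,\eta)$. We then perform one flight,
cut the image at the discontinuities and at the boundaries of the strips, and
select a component with probability equal to its mass. Given the history of
this chain, the particle is distributed according to the current pair. The
chain is thus an exact description of the deterministic motion. After escape
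we set $|W_k|^{-1}=0$.

\subsection{Expansion at the Gates}

A narrow gate can cut a very small front into three pieces. Condition (H2)
ensures that the expansion outweighs this cutting, even when each crossing is
penalized by a factor $K$. Let $\chi=1$ if the flight crosses a gate, and
$\chi=0$ otherwise.

\begin{proposition}
\label{prop.growth}
One can choose $k_0$, $\eta$ and $\beta<1$ so that, for every standard pair in
a cell $v$,
\begin{gather}
\EE\big[K^{\chi}|W_1|^{-1}\big]\le
\begin{cases}\beta\,|W_0|^{-1},&|W_0|<\eta,\\ 2/\eta,&|W_0|\ge\eta,\end{cases}
\label{growth}\\
\PP(\chi=1)\le Ch_v\,|W_0|^{-1}.
\label{cross}
\end{gather}
Equation (\ref{growth}) also holds for the closed cell, with $\chi=0$.
\end{proposition}

We adapt the one-step expansion argument of \cite[Ch.~5]{CM}. It suffices to
treat $|W_0|<\eta$. The rays then form a diverging beam of width $O(\eta)$,
which comes near a bounded number of discs and at most one gate. A disc met by
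some but not all of the rays intercepts an end interval of $W_0$, and is hit
with $\cos\varphi_1=O(\eta^{1/2})$. For small $\eta$ such collisions lie in the
side strips. Among the discs met by all the rays, only the nearest can be hit.
Hence, if no ray reaches a gate, at most one component lies in the central
strip, and it has $J\ge\Lambda$.

Otherwise, the rays that reach the gate form an interval, which leaves at most
two other intervals. By the same reasoning each of the three produces at most
one central component. A disc placed before the gate is missed by the rays that
reach the gate, so it produces none. Each central component therefore passes
within $O(\eta+w)$ of the midpoint of the gate before it collides. By (H2) it
has $\ell\ge KR_1$, and so $J\ge1+2K$.

In both cases the number of smooth pieces is bounded, and $\varphi_1$ is
monotone on each of them. In the $k$th side strip $J^{-1}\le Ck^{-2}$. The
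probability of a component, divided by its size, is at most
$e^{A'\eta^{1/3}}|W_0|^{-1}\sup J^{-1}$. Summing over the components,
\[
|W_0|\;\EE\big[K^\chi|W_1|^{-1}\big]\le e^{A'\eta^{1/3}}
\Big[\max\Big(\frac1\Lambda,\frac{2+K}{1+2K}\Big)+\frac{CK}{k_0}\Big].
\]
Since $K>1$, the bracket is less than $1$ for large $k_0$. We then fix $A'$,
and finally take $\eta$ small. This proves Eq.~(\ref{growth}).

The gate is at a distance at least $c$ from the discs, so the rays that reach
it span an angle at most $Ch_v$. As $\rho\le C/|W_0|$, Eq.~(\ref{cross})
follows. \done

A {\em standard family} is a mixture of standard pairs. We set
$Z=\EE|W|^{-1}$, the average being taken over the mixture. In the closed cell,
Eq.~(\ref{growth}) shows that after $k$ flights
\begin{equation}
Z_k\le\beta^kZ_0+(1-\beta^k)\,C_0,\qquad C_0=\frac{2}{\eta(1-\beta)} .
\label{Z}
\end{equation}

The measure $\nu$ is a standard family with finite $Z$. Indeed, we may use the
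lines on which $\varphi-\alpha$ is constant; the $k$th strip has mass of order
$k^{-5}$ and curves of size of order $k^{-3}$. Let $g$ be the length of the
preceding flight in the closed cell, divided by $\bar\ell$. Then $g\nu$ is also
a standard family with finite $Z$. To see this, apply $T$ to the family $\nu$
and multiply by $g$, whose logarithm is bounded and uniformly Lipschitz on each
image curve. The margin in $A'$ absorbs this factor.

Fix $Z_*\ge1+2C_0$, larger than the values of $Z$ for these two families. A
{\em state} is a standard family in one cell with $Z\le Z_*$. In particular,
every long pair is a state.

The only mixing property we use is the equidistribution theorem for dispersing
billiards of finite horizon \cite{Ch}, \cite[Theorem 7.31]{CM}; see also
\cite{SYZ}. It provides $\gamma<1$ such that, if the collision $x$ is
distributed according to any state and $\phi$ is Lipschitz,
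\begin{equation}
\Big|\EE\,\phi(T^kx)-\int\phi\,d\nu\Big|\le
C\gamma^k\big(\|\phi\|_\infty+{\rm Lip}\,\phi\big).
\label{equi}
\end{equation}
This statement concerns the single closed cell only.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regeneration in the Lorentz gas}
\label{sec.regen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Escape from One Cell}

Start from a state in cell $v$, and write $h=h_v$. Let $r$ be the index of the
first flight that crosses a gate, and $t_r$ the time at which this flight
begins. Exponential laws for small holes are well known \cite{PS,NS}. We need
one that is uniform over the states and keeps track of the outgoing front, and
we prove it by the usual division of time into blocks.

\begin{proposition}
\label{prop.exit}
The following hold uniformly over the states.
\begin{itemize}
\item[(a)] $\PP(r>k)\le Ce^{-chk}$ and $\EE|W_r|^{-1}\le C/h$.
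\item[(b)] For fixed $n$, the probability that one of the flights
$r+1,\dots,r+n$ crosses a gate tends to $0$ as $h\to0$.
\item[(c)] As $h\to0$, the probability that flight $r$ crosses gate $i$ and
$t_r>s\theta_v$ tends to $(\eps_i/\bar\eps)\,e^{-\bar\eps s}$.
\end{itemize}
\end{proposition}

{\em Conditioning on survival.} Put $Z'_k=\EE[\,|W_k|^{-1}\mid r>k]$. By
Prop.~\ref{prop.growth},
\[
Z'_{k+1}\le\frac{\beta Z'_k+2/\eta}{1-ChZ'_k}.
\]
For small $h$ this gives $Z'_k\le Z_*$ by induction. Conditionally on $r>k$,
the particle is thus again distributed according to a state.

{\em Quick returns.} Fix $n$, and consider the trajectories of the closed cell
that start at the midpoint of a side. They form a diverging front. At each
flight it splits into finitely many diverging fronts, and each of these has
finitely many rays that are tangent to a disc or pass through a midpoint. So
only finitely many initial angles lead to one of these two events within $n+1$
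flights.

Cover these angles, for the four sides, and the angles $\pm\pi/2$ by a
symmetric finite union $I$ of open intervals. Its total length $|I|$ can be as
small as we wish. By continuity and compactness, the following holds for small
$h$. A trajectory that leaves any point of a gate at an angle outside $I$ meets
no gate in the $n$ flights after its first collision. This applies both after
reflection at a closed gate and after transmission, because the neighboring
cells are similar to $Q$ and have gates of relative width at most $Kh$.

{\em Visits to the gates.} Let $H_i$ be the set of collisions whose next flight
reaches gate $i$, and let $H=\bigcup_iH_i$. Let $H_I\subset H$ be the part for
which the angle at the gate lies in $I$. Conservation of flux gives
\[
\nu(H_i)=\eps_ih/\Pi,\qquad \nu(H_I)\le Ch|I| .
\]
The boundaries of these sets lie on monotone curves, whose number is bounded
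independently of $h$. They consist of rays that are tangent to a disc, pass
through an end of a gate, or have a given direction. Each indicator can
therefore be bounded above and below by functions with Lipschitz constant
$h^{-2}$ whose integrals differ by $O(h^2)$. By Eq.~(\ref{equi}), for $B=H_i$
or $B=H_I$,
\begin{equation}
\PP(T^kx\in B)=\nu(B)+O(h^2),\qquad k\ge h^{-1/4}.
\label{one}
\end{equation}
Only this error term depends on the choice of $I$. For all $k$,
Eqs.~(\ref{cross}) and (\ref{Z}) give $\PP(T^kx\in H)\le Ch$.

A standard curve $W$ meets $H$ in a bounded number of intervals $W'$, each of
mass at most $C|W'|/|W|$. Restrict the family at time $k$ to $H$, without
normalizing it. The result has mass at most $Ch$ and $Z\le C$. Using
Eqs.~(\ref{Z}) and (\ref{cross}) once more, we find
\begin{equation}
\PP(T^kx\in H,\ T^{k+j}x\in H)\le Ch\,(\beta^j+h).
\label{two}
\end{equation}

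{\em One block.} Let $N=\lceil h^{-1/2}\rceil$. Among the visits to $H$ at
times $k<N$, those that are not the first are as numerous as those that are not
the last. A visit followed by another within $n$ flights lies in $H_I$.
Consequently
\begin{align*}
0&\le\sum_{k<N}\PP(T^kx\in H_i)-\PP(r\le N,\ \text{gate }i)\\
&\le\sum_{k<N}\Big[\PP(T^kx\in H_I)+\sum_{n<j\le N}Ch(\beta^j+h)\Big]
\le CNh\,(|I|+\beta^n)+o(Nh).
\end{align*}
Here $C$ does not depend on $n$ or $I$. Since $|I|+\beta^n$ is arbitrarily
small, Eq.~(\ref{one}) yields
\begin{equation}
\PP(r\le N,\ \text{gate }i)=[1+o(1)]\,Nh\,\eps_i/\Pi .
\label{block}
\end{equation}

{\em Iteration.} Conditioning on survival gives a state, so Eq.~(\ref{block})
applies to each successive block of $N$ flights. This proves the first bound in
(a), and it proves (c) with $hr/\Pi$ in place of $t_r/\theta_v$. Moreover
\[
\EE|W_r|^{-1}\le\sum_{k\ge0}\PP(r>k)\,(\beta Z_*+2/\eta)\le C/h .
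\]
The expected number of blocks is $O(1/(Nh))$. Hence the angle of the first
crossing lies in $I$ with probability at most $C|I|+o(1)$, and (b) follows.

{\em Passage to real time.} We need a law of large numbers that is uniform over
the states. Let $\phi$ be Lipschitz with zero mean. For $j<k$ put
$m=\lfloor(k-j)/3\rfloor$, and condition on the chain of pairs of the closed
cell up to time $j+m$. This fixes $\phi(T^jx)$ up to $O(\Lambda^{-m})$. Except
with probability $Z_*\beta^m$, we have $|W_{j+m}|\ge\beta^m$. Such a pair
becomes a state after $m$ more flights, by Eq.~(\ref{Z}). The conditional mean
of $\phi(T^kx)$ is then $O(\gamma^m)$.

Thus $\EE[\phi(T^jx)\phi(T^kx)]$ decays exponentially in $k-j$, and the time
averages of $\phi$ tend to zero in mean square. The flight length $\ell$ is
bounded and almost everywhere continuous, so it lies between Lipschitz
functions with arbitrarily close means. Therefore
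$h\sum_{k<s/h}\ell(T^kx)\to s\bar\ell$ in probability. By monotonicity the
convergence is uniform for bounded $s$. With (a) and Eq.~(\ref{hv}), this gives
$t_r/\theta_v-hr/\Pi\to0$ in probability, and (c) follows. \done

\subsection{Recovery after a Crossing}

Let $\sigma$ be the first index $k\ge r$ at which $W_k$ is long or the particle
has escaped. One {\em step} consists of the flights $1,\dots,\sigma$. It ends
in a state, in a cell $v_1$, or outside. We call its duration $\Delta_1$.

\begin{proposition}
\label{prop.rec}
This step satisfies the bound (R2), with a constant independent of $w$. It
satisfies the limit relation (R1) as $h_v\to0$.
\end{proposition}

Let $n_j$ be the number of crossings among the flights $r+1,\dots,r+j$. The
curves $W_r,\dots,W_{\sigma-1}$ are not long. Starting from
Prop.~\ref{prop.exit}(a), we may therefore iterate the first line of
Eq.~(\ref{growth}):
\begin{equation}
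\EE\big[K^{n_j}|W_{r+j}|^{-1};\ \sigma>r+j\big]\le C\beta^j/h_v .
\label{super}
\end{equation}

In particular $\PP(\sigma>r+j)\le C\beta^j/h_v$, so that
$\|\sigma-r\|_{1+\delta}\le C\ln(1/h_v)$. No flight lasts more than one unit
of real time. We also have $h_v\ge wK^{-|v|}$ and
$\theta_v\ge cw^{-1}(\max_iq_i)^{-|v|}$, so $\theta_v$ is at least a constant
times a positive power of $1/h_v$. Hence
\begin{equation}
\|\Delta_1-t_r\|_{1+\delta}=o(\theta_v),\qquad h_v\to0 .
\label{short}
\end{equation}
Since $t_r\le r\sqrt{\mu_v}$, Prop.~\ref{prop.exit}(a) now gives
$\|\Delta_1\|_{1+\delta}\le C\theta_v$.

It remains to find where the step ends. Let $p=0$ or $p=1+\delta$. In passing
from a cell $u$ to its daughter $ui$, the quantity $h_u\theta_u^p$ is
multiplied by $\eps_i\mu_i^{-1/2}q_i^{-p}$. Equation (\ref{disp}) implies
$1\le q_i^{-p}\le1/\eps_i$, and $\eps_i\le\eps_i\mu_i^{-1/2}\le1$. This factor
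therefore lies between $1/K$ and $K$. A crossing in either direction thus
increases $h_u\theta_u^p$ by at most the factor $K$.

Let $u_j$ be the cell of $W_{r+j}$. Let $E_j$ be the event that $\sigma>r+j$
and flight $r+j+1$ crosses a gate. We have
$h_{u_j}\theta_{u_j}^p\le K^{n_j+1}h_v\theta_v^p$, so Eqs.~(\ref{cross}) and
(\ref{super}) give
\begin{equation}
\EE\big[\theta_{u_j}^p;\ E_j\big]\le
C\,\EE\big[h_{u_j}\theta_{u_j}^p|W_{r+j}|^{-1};\ \sigma>r+j\big]
\le C\beta^j\,\theta_v^p .
\label{key}
\end{equation}
The small width of the next gate has cancelled the small size of the front.

The step ends in a neighbor of $v$, or in a neighbor of some $u_j$ for which
$E_j$ occurs. Summing Eq.~(\ref{key}) over $j$, with $p=1+\delta$, gives
$\EE\theta_{v_1}^{1+\delta}\le C\theta_v^{1+\delta}$. This completes (R2).

With $p=0$, Eq.~(\ref{key}) bounds by $C\beta^n$ the probability that the step
contains a crossing later than flight $r+n$. Together with
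Prop.~\ref{prop.exit}(b), this shows that the step contains only one crossing,
with probability tending to one. Now (R1) follows from
Prop.~\ref{prop.exit}(c) and Eq.~(\ref{short}). \done

\subsection{Proof of the Decay Law}

We can now prove Prop.~\ref{prop.main} for the Lorentz gas. For fixed $w$,
$h_v\to0$ as $|v|\to\infty$, so (R1) and (R2) hold. By Prop.~\ref{prop.rec},
the limit in Eq.~(\ref{drift}) is in fact reached as $h_v\to0$. Since
$h_v\le w$, we can choose $w_0$ so that $\EE f(v_1)\le(1-c)f(v)$ in {\em every}
cell. Then $\sum_j\EE f(v_j)\le f(v)/c$. Applying this from the first visit to
a cell $u$ bounds the expected number of visits to $u$ by $1/c$, which is (R3).

The duration of a step depends on the position of the particle on its curve,
and not only on the chain of pairs. However, the points that share a given
history occupy, at collision $k$, an interval of size at most
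$C\Lambda^{-(\sigma-k)}$. Flight lengths are Lipschitz in the final angle, so
the durations of the step for these points differ by at most a constant $C$.
Let $\Delta^-$ be their infimum and $\Delta^+=\Delta^-+C$. Both are determined
by the chain of pairs. Both define processes of the kind considered in
Sec.~\ref{sec.surv}, and both satisfy (R1)--(R3). The true escape time lies
between their escape times. Hence Eqs.~(\ref{S1}) and (\ref{S2}) hold for the
billiard started from any state. Almost every trajectory escapes after
finitely many collisions.

Finally, start from the uniform distribution on the table, and follow each
particle to its first collision. This takes at most one unit of time. The
resulting measure in cell $v$ is $(1-\bar\mu)\mu_v\,g_v\nu$, where
$\bar\ell g_v$ is the length of the preceding flight within the table, in the
units of that cell. The function $g_v$ is uniformly bounded, and it equals $g$
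outside a set of measure $O(h_v)$. Put
\[
S_v(t)=\int_{\{\tau>t\}}g_v\,d\nu,\qquad
\bar P(t)=(1-\bar\mu)\sum_v\mu_vS_v(t).
\]
Comparison with the state $\nu$ gives Eq.~(\ref{S1}), and comparison with the
state $g\nu$ gives Eq.~(\ref{S2}). Proposition \ref{prop.sum} thus applies to
$\bar P$. For $t>1$ we have $\bar P(t)\le P(t)\le\bar P(t-1)$, and $\Phi$ is
uniformly continuous. This proves Eq.~(\ref{main}), and with it
Eq.~(\ref{chain}). \done

\subsection{Recurrence Times}

Inject particles through the outer gate according to the flux measure, and let
$P_{\rm rec}(t)$ be the fraction that stays longer than $t$.

\begin{proposition}
Under the hypotheses of Prop.~\ref{prop.main}, $t^{1+\delta}P_{\rm rec}(t)$
lies between two positive constants for large $t$. If $\Phi$ is constant, then
$(t/\theta)^{1+\delta}P_{\rm rec}(t)\to\delta\Phi/(1-\bar\mu)$.
\end{proposition}

Indeed, by time reversal almost every point of phase space lies on a trajectory
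that entered through the outer gate. Liouville's theorem then gives
\[
P(t)=\frac{1-\bar\mu}{\theta}\int_t^\infty P_{\rm rec}(s)\,ds .
\]
As $P_{\rm rec}$ is nonincreasing, for every $\lambda>1$,
\[
\frac{P(t)-P(\lambda t)}{(\lambda-1)\,t}\le
\frac{1-\bar\mu}{\theta}\,P_{\rm rec}(t)\le
\frac{P(t/\lambda)-P(t)}{(1-1/\lambda)\,t}.
\]
We insert Eq.~(\ref{main}). A large $\lambda$ gives the first assertion, and
$\lambda\to1$ gives the second. \done

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec.conc}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the Markov tree gives the exact long-time survival
probability of a class of deterministic billiards. Every exponent $\delta>0$
occurs, already for plane chains of cells. The arrangement of the scatterers
enters the asymptotic law only through the area $|Q|$. The large cells, where
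the dynamics is only approximately Markovian, affect neither the exponent nor
the amplitude.

For the persistent hierarchical graph, the exponent of \cite{BG} holds in the
whole range $0<\eps<\mu<1$. The only effect of the higher orders in $\eps$ on
the leading asymptotics is the factor $\kappa^2$ in Eq.~(\ref{chain}).

Two restrictions come from the method. Condition (H2) provides the weighted
expansion in Eq.~(\ref{growth}), and the smallness of $w$ makes the drift
towards the exit hold in every cell. We do not know whether they can be
dropped. In addition, our partial barriers are openings in walls, and the
billiard has no regular islands. The corresponding problem for cantori in a
smooth mixed system remains open. For a self-similar hierarchy, conditions
(R1)--(R3) are sufficient to settle it.

\end{document}
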